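\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Nagel--Stein--Wainger Theorem Fails in UMD Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

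\begin{abstract}
We construct a UMD Banach lattice $X$ such that directional maximal operators are bounded, and directional Hilbert transforms are $\mathcal{R}$-bounded, on $L^p(\R^n;X)$ only for finite sets of directions. For any $N$ directions, lacunary or not, the bounds grow at least like $N^{1-\epsilon}$. We deduce that polyhedra are the only convex sets that are Fourier multipliers for all UMD spaces. We also show that the scalar theory of Hilbert transforms along convex curves does not extend to UMD lattices.
\end{abstract}

\maketitle

\section{Introduction}

Much of the Fourier multiplier theory that lies beyond the theorems of Mikhlin and Marcinkiewicz rests on estimates in infinitely many directions at once. For $v\in\R^n\setminus\{0\}$ put
\[
M_vf(x)\coloneqq\sup_{h>0}\frac1{2h}\int_{-h}^h|f(x-tv)|\,dt,\qquad
H_vf(x)\coloneqq\frac1\pi\,\mathrm{p.v.}\int_\R f(x-tv)\,\frac{dt}t .
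\]
A \emph{set of directions} is a countable set $V$ of pairwise non-parallel, non-zero vectors. One asks whether $M_V\coloneqq\sup_{v\in V}M_v$ is bounded on $L^p$, and whether $\{H_v:v\in V\}$ satisfies a square function estimate, that is, whether it is $\mathcal R$-bounded. For general $V$ this fails, as in Fefferman's solution of the multiplier problem for the ball~\cite{Fef71}. For the lacunary set $V=\{(1,2^j):j\in\Z\}$ both estimates hold for all $p\in(1,\infty)$. This is the theorem of Nagel, Stein and Wainger~\cite{NSW78}, which followed work of Str\"omberg~\cite{Str77} and of C\'ordoba and R.~Fefferman~\cite{CF77a} in a smaller range of $p$. It yields a Littlewood--Paley decomposition into lacunary sectors, and it shows that certain convex polygons with infinitely many sides are $L^p$-multipliers~\cite{CF77b}. Larger sets of directions were treated in~\cite{SS81,Car88,PR15}. For the converse in the plane see~\cite{Bat09,KLP26}, and for a recent survey see~\cite{DP26}.

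For functions with values in a Banach space $X$, a single $H_v$ is bounded if and only if $X$ is a UMD space~\cite{Bur83,Bou83}. This one condition also gives the dyadic Littlewood--Paley decomposition~\cite{Bou86}. UMD \emph{lattices} behave particularly well. They satisfy the lattice version of the Hardy--Littlewood maximal theorem~\cite{Bou84,RdF86} and the multi-parameter Marcinkiewicz theorem~\cite{Zim89}, and they admit Hilbert transforms along homogeneous curves~\cite{HL16}. Moreover, by a theorem of Rubio de Francia~\cite{RdF86}, operators that satisfy the usual $A_p$-weighted estimates extend boundedly to all UMD lattices.

It is therefore natural to ask whether the Nagel--Stein--Wainger theorem holds in UMD spaces, or at least in UMD lattices. Di Plinio and Parissis~\cite{DP20} proved weighted estimates for $M_V$ and an extrapolation theorem for directional $A_p$ classes, which give a positive answer for $X=\ell^u$, $1<u<\infty$. As far as we know, the general question has remained open. We show that the answer is negative, and that no infinite set of directions works, however sparse it may be. Scalar operators act on sequence-valued functions coordinatewise; see Section~\ref{sec:setting} for our conventions.

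\begin{theorem}\label{thm:main}
Let $1<r\le2\le q<\infty$ and $0<\tau<\frac1r-\frac1q$. There is an $r$-convex and $q$-concave UMD sequence lattice $X$ such that, for all $n\ge2$, all $p\in(1,\infty)$ and every set $V\subset\R^n$ of $N\ge2$ directions,
\[
\norm{M_V}_{L^p(\R^n;X)}\ge cN^\tau\qquad\text{and}\qquad\mathcal R\{H_v:v\in V\}\ge cN^\tau\quad\text{on }L^p(\R^n;X).
\]
Here $c>0$ is an absolute constant.
\end{theorem}

Thus $\tau$ can be any number below $1$, while the triangle inequality gives the upper bound $O(N)$. At the other extreme, $X$ can have type $2$ and cotype $2+\epsilon$. For the Hilbert transforms the threshold $\frac1r-\frac1q$ cannot be raised (Remark~\ref{rem:sharp}). The theorem also shows that Rubio de Francia's extension theorem has no counterpart for the directional $A_p$ classes of~\cite{DP20}.

The second result determines the convex sets that are multipliers for all UMD spaces. A \emph{polyhedron} is an intersection of finitely many closed half-spaces.

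\begin{theorem}\label{thm:convex}
Let $n\ge2$ and $p\in(1,\infty)$, and let $D\subsetneq\R^n$ be closed and convex with non-empty interior. The following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\one_D$ is a Fourier multiplier on $L^p(\R^n;Y)$ for every UMD space $Y$.
\item $\one_D$ is a Fourier multiplier on $L^p(\R^n;X)$, with $X$ as in Theorem~\ref{thm:main}.
\item $D$ is a polyhedron.
\end{enumerate}
\end{theorem}

This is a consequence of a lower bound for all multipliers with jumps (Theorem~\ref{thm:jumps}), which also shows that the decomposition into lacunary sectors is not unconditional (Corollary~\ref{cor:sectors}). A related dichotomy between finite and infinite sets of directions was found by Parcet and Rogers~\cite{PR16} for twisted Hilbert transforms on group von Neumann algebras. There the obstruction is a Kakeya construction, and lacunary sets of directions still lead to positive results.

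As an application we consider, for a convex function $\gamma\colon\R\to\R$ with $\gamma(0)=0$, the operators
\[
H_\gamma f(x)\coloneqq\mathrm{p.v.}\int_\R f\bigl(x-(t,\gamma(t))\bigr)\frac{dt}t,\qquad
M_\gamma f(x)\coloneqq\sup_{h>0}\frac1h\int_0^h\bigl|f\bigl(x-(t,\gamma(t))\bigr)\bigr|\,dt .
\]
In the scalar case a doubling condition on $\gamma'$ suffices for their boundedness~\cite{CCC86}. Vector-valued results for $H_\gamma$ under curvature assumptions were obtained by Hong and Liu~\cite{HL16}.

\begin{theorem}\label{thm:curve-intro}
There is an even convex $\gamma\in C^1(\R)\cap C^\infty(\R\setminus\{0\})$ with $\gamma(2t)=4\gamma(t)$ such that, for every $p\in(1,\infty)$, the operators $H_\gamma$ and $M_\gamma$ are bounded on $L^p(\R^2)$ and unbounded on $L^p(\R^2;X)$, with $X$ as in Theorem~\ref{thm:main}.
\end{theorem}

Let us describe the construction. The coordinates of $X$ are lines in the plane. To a point we attach the $N$ lines through it in the given directions. We design the norm so that this set of lines has a large indicator function if the point lies to the left of a fixed vertical line, and a small one if it lies far to the right. Moving the point in the $k$-th direction does not change the $k$-th line, and so the directional operators turn small vectors into large ones.

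The real task is to make the norm UMD with a constant independent of the directions. This requires a proof, since even superreflexive lattices need not be UMD~\cite{Bou83}. In Section~\ref{sec:bilinear} we show that a norm defined by a positive bilinear map leads to UMD lattices as soon as the map satisfies a Cauchy--Schwarz inequality. The argument adapts the lemma of Garsia and Neveu~\cite{Gar73,Nev75}, and it exploits the polynomial form of the norm in the spirit of M.~Riesz's treatment of even exponents. In Section~\ref{sec:lines} we verify the Cauchy--Schwarz inequality for a map that counts crossings of lines at many scales. The theorems are proved in Sections~\ref{sec:directional} and~\ref{sec:curves}.

\section{Preliminaries}

\subsection{The Basic Setting}\label{sec:setting}

Our references for Banach space theory are \cite{HNVW16,HNVW17,LT79}. A \emph{sequence lattice} on a countable set $I$ is a Banach space $X\subset\C^I$ in which the unit vectors $(e_i)_{i\in I}$ form a $1$-unconditional basis. Thus $|x|\le|y|$ implies $\norm{x}_X\le\norm{y}_X$. Inequalities, powers and suprema of vectors are always taken coordinatewise. We call $X$ \emph{$r$-convex} and \emph{$q$-concave} if, for all finite families $(x_j)$,
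\[
\Bignorm{\Bigl(\sum_j|x_j|^r\Bigr)^{1/r}}_X\le\Bigl(\sum_j\norm{x_j}_X^r\Bigr)^{1/r},\qquad
\Bigl(\sum_j\norm{x_j}_X^q\Bigr)^{1/q}\le\Bignorm{\Bigl(\sum_j|x_j|^q\Bigr)^{1/q}}_X .
\]
If $1<r\le2\le q<\infty$, such a lattice has type $r$ and cotype $q$ \cite[Section~1.f]{LT79}.

Let $\mathcal D(\R^n;X)$ be the space of functions with finitely many non-zero coordinates, each in $C_c^\infty(\R^n)$. For a linear or sublinear operator $T$ on scalar functions, $\norm{T}_{L^p(\R^n;X)}\in[0,\infty]$ denotes the best constant in $\norm{Tf}_{L^p(\R^n;X)}\le C\norm{f}_{L^p(\R^n;X)}$ for $f\in\mathcal D(\R^n;X)$. We write $T_m$ for the Fourier multiplier with symbol $m\in L^\infty(\R^n)$. The symbol of $H_v$ is $-i\sgn(\xi\cdot v)$.

The \emph{$\mathcal R$-bound} $\mathcal R(\mathcal T)$ of a family $\mathcal T$ of operators on a Banach space $Z$ is the best constant in
\[
\Bignorm{\sum_k\epsilon_kT_kz_k}_{L^2(\Omega;Z)}\le C\Bignorm{\sum_k\epsilon_kz_k}_{L^2(\Omega;Z)},\qquad T_k\in\mathcal T,\ z_k\in Z,
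\]
where the sums are finite and the $\epsilon_k$ are independent random signs.

The \emph{UMD constant} $\beta_{p,X}$ is the best constant in $\norm{g_T}_{L^p(\Omega;X)}\le\beta\norm{f_T}_{L^p(\Omega;X)}$. Here $(f_j)_{j=0}^T$ is any $X$-valued martingale, $f_{-1}\coloneqq0$, and
\begin{equation}\label{eq:transform}
g_j=\sum_{i=0}^j\epsilon_i(f_i-f_{i-1})
\end{equation}
with unimodular constants $\epsilon_i$. We use the following facts from \cite[Section~4.2]{HNVW16}. For $p,\tilde p,t\in(1,\infty)$ one has $\beta_{p,X}\lesssim_{p,\tilde p}\beta_{\tilde p,X}$ and $\beta_{2,\ell^t}<\infty$. The constant $\beta_{2,X}$ is logarithmically convex under complex interpolation. Finally, by Fubini's theorem, the constant $\beta_2$ of an $\ell^2$-direct sum is the supremum of those of the summands.

\subsection{Convexifications and Calder\'on Products}

Let $I$ be finite. For a sequence lattice $Y$ on $I$ and $s>1$, the \emph{convexification} $Y^{(s)}$ is the lattice with norm $\norm{|x|^s}_Y^{1/s}$. For two sequence lattices $X_0,X_1$ on $I$ and $\theta\in(0,1)$, the \emph{Calder\'on product} $X_0^\theta X_1^{1-\theta}$ has the norm
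\[
\norm{x}=\inf\bigl\{\norm{u}_{X_0}^\theta\norm{v}_{X_1}^{1-\theta}:u,v\ge0,\ |x|\le u^\theta v^{1-\theta}\bigr\}.
\]
It coincides isometrically with $[X_0,X_1]_{1-\theta}$, see~\cite{Cal64}. Hence
\begin{equation}\label{eq:interpolation}
\beta_{2,X_0^\theta X_1^{1-\theta}}\le\beta_{2,X_0}^\theta\,\beta_{2,X_1}^{1-\theta}.
\end{equation}
The next lemma is standard, and we include the short proof.

\begin{lemma}\label{lem:calderon}
Let $1<r<q<\infty$, $\theta=\frac1r-\frac1q$ and $t=q(1-\theta)$. Then $t>1$, and $X_0^\theta(\ell^t)^{1-\theta}$ is $r$-convex and $q$-concave for every sequence lattice $X_0$ on $I$.
\end{lemma}

\begin{proof}
We have $t=1+q(1-\frac1r)>1$. Let $b_j>\norm{x_j}$. After rescaling the factors we can write $|x_j|\le u_j^\theta v_j^{1-\theta}$ with $\norm{u_j}_{X_0}\le b_j^r$ and $\norm{v_j}_t^t\le b_j^r$. Since $r\theta+r/q=1$, H\"older's inequality gives
\[
\Bigl(\sum_j|x_j|^r\Bigr)^{1/r}\le\Bigl(\sum_ju_j\Bigr)^\theta\Bigl(\sum_jv_j^t\Bigr)^{(1-\theta)/t}.
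\]
The norm of the left side is thus at most $(\sum_jb_j^r)^{\theta+1/q}=(\sum_jb_j^r)^{1/r}$.

Now let $x=(\sum_j|x_j|^q)^{1/q}\le u^\theta v^{1-\theta}$ and put $v_j=v\,(|x_j|/x)^{q/t}$, where $0/0=0$. Then $|x_j|\le u^\theta v_j^{1-\theta}$, and therefore
\[
\sum_j\norm{x_j}^q\le\norm{u}_{X_0}^{\theta q}\sum_j\norm{v_j}_t^t\le\bigl(\norm{u}_{X_0}^\theta\norm{v}_t^{1-\theta}\bigr)^q.\qedhere
\]
\end{proof}

\section{UMD Lattices from Positive Bilinear Maps}\label{sec:bilinear}

In this section $I$ and $\mathcal A$ are finite sets, $d\ge2$ is an integer, and $\norm{\cdot}_d$ is the norm of $\ell^d(\mathcal A)$. No constant will depend on $I$ or $\mathcal A$.

\begin{definition}\label{def:admissible}
Let $\B=(\B_\alpha)_{\alpha\in\mathcal A}\colon\R^I\times\R^I\to\R^{\mathcal A}$ be a symmetric bilinear map whose coefficients $\B_\alpha(e_i,e_j)$ are non-negative. For $F\ge0$ put $[F]\coloneqq\norm{\B(F,F)}_d^{1/2}$. We say that $\B$ is \emph{$K$-admissible} if $[F]>0$ for all non-zero $F\ge0$ and
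\begin{equation}\label{eq:CS}
\norm{\B(F,G)}_d\le K[F][G],\qquad F,G\ge0.
\end{equation}
In this case $Y_\B$ denotes $\C^I$ with the lattice norm
\[
\norm{x}_{Y_\B}\coloneqq\sup\bigl\{\norm{\B(|x|,G)}_d:G\ge0,\ [G]\le1\bigr\}.
\]
\end{definition}

Testing with $G=F/[F]$ and using \eqref{eq:CS}, we see that
\begin{equation}\label{eq:equivalent}
[F]\le\norm{F}_{Y_\B}\le K[F],\qquad F\ge0.
\end{equation}
We first prove a version of the Garsia--Neveu lemma for $Y_\B$. Let $(\mathcal F_j)_{j=0}^T$ be a filtration on a probability space $\Omega$, with conditional expectations $\E_j$.

\begin{lemma}\label{lem:garsia}
Let $\B$ be $K$-admissible. Let $0=A_{-1}\le A_0\le\dots\le A_T$ and $Z\ge0$ belong to $L^{2d}(\Omega;\R^I)$. Suppose that $A_j$ is $\mathcal F_j$-measurable and that
\[
\E_j(A_T-A_{j-1})\le\E_jZ,\qquad 0\le j\le T.
\]
Then $\norm{A_T}_{L^{2d}(\Omega;Y_\B)}\le2dK\norm{Z}_{L^{2d}(\Omega;Y_\B)}$.
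\end{lemma}

\begin{proof}
The function $\Phi(F)=\sum_\alpha\B_\alpha(F,F)^d$ is a homogeneous polynomial of degree $2d$ with non-negative coefficients, and $\Phi(F)=[F]^{2d}$ for $F\ge0$. Hence $\nabla\Phi(0)=0$, and $\nabla\Phi$ is increasing on the positive cone. In particular,
\[
\Phi(G)-\Phi(F)\le\langle\nabla\Phi(G),G-F\rangle,\qquad0\le F\le G.
\]
Moreover, for all $F,G\ge0$, H\"older's inequality and the definition of the norm give
\begin{equation}\label{eq:gradient}
\langle\nabla\Phi(F),G\rangle=2d\sum_\alpha\B_\alpha(F,F)^{d-1}\B_\alpha(F,G)\le2d\,[F]^{2d-1}\norm{G}_{Y_\B}.
\end{equation}
The vectors $\Delta_j=\nabla\Phi(A_j)-\nabla\Phi(A_{j-1})$ are non-negative and $\mathcal F_j$-measurable. Summing by parts and using the hypothesis, we obtain
\begin{align*}
\E\,\Phi(A_T)&\le\E\sum_{j=0}^T\langle\nabla\Phi(A_j),A_j-A_{j-1}\rangle
=\E\sum_{j=0}^T\langle\Delta_j,A_T-A_{j-1}\rangle\\
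&\le\E\sum_{j=0}^T\langle\Delta_j,Z\rangle=\E\langle\nabla\Phi(A_T),Z\rangle.
\end{align*}
By \eqref{eq:gradient} and H\"older's inequality, $(\E[A_T]^{2d})^{1/(2d)}\le2d\norm{Z}_{L^{2d}(\Omega;Y_\B)}$. It remains to use \eqref{eq:equivalent}.
\end{proof}

\begin{theorem}\label{thm:umd}
If $\B$ is $K$-admissible and $s>1$, then $\beta_{2,Y_\B^{(s)}}\lesssim_{d,s,K}1$.
\end{theorem}

\begin{proof}
It suffices to bound the UMD constant for the exponent $p=2ds$. Write $\norm{\cdot}$ for the norm of $L^{2d}(\Omega;Y_\B)$, so that $\norm{|h|^s}^{1/s}$ is the norm of $h$ in $L^p(\Omega;Y_\B^{(s)})$. Let $(f_j)_{j=0}^T$ be a martingale in $L^p(\Omega;\C^I)$ with transform \eqref{eq:transform}. Put $f_j^*=\max_{i\le j}|f_i|$ and $g_j^*=\max_{i\le j}|g_i|$, with $f^*_{-1}=g^*_{-1}=g_{-1}=0$. We use the scalar inequalities of Doob and Burkholder in each coordinate and in conditional form. This form follows by multiplying the martingale, from time $j$ on, by indicator functions of sets in $\mathcal F_j$.

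First take $A_j=(f_j^*)^s$. Then $A_T-A_{j-1}\le\max_{i\ge j}|f_i|^s$, so Doob's inequality gives $\E_j(A_T-A_{j-1})\le(s')^s\,\E_j|f_T|^s$. By Lemma~\ref{lem:garsia},
\begin{equation}\label{eq:doob}
\norm{(f_T^*)^s}\le2dK(s')^s\,\norm{|f_T|^s}.
\end{equation}

Next take $A_j=(g_j^*)^s$, and put $h_j=\max_{i\ge j}|g_i-g_{j-1}|$. Then $g_T^*-g_{j-1}^*\le h_j$. By Young's inequality, for every $\eta>0$,
\[
A_T-A_{j-1}\le s(g_T^*)^{s-1}h_j\le\eta A_T+C_{s,\eta}h_j^s.
\]
The inequalities of Doob and Burkholder for the martingale $(f_i-f_{j-1})_{i\ge j}$ give
\[
\E_jh_j^s\lesssim_s\E_j|f_T-f_{j-1}|^s\le2^s\,\E_j(f_T^*)^s.
\]
Thus Lemma~\ref{lem:garsia} applies with $Z=\eta A_T+C'_{s,\eta}(f_T^*)^s$. We choose $\eta=1/(4dK)$ and absorb the first term, which is finite. This yields $\norm{|g_T|^s}\le\norm{A_T}\lesssim_{d,s,K}\norm{(f_T^*)^s}$, and \eqref{eq:doob} completes the proof.
\end{proof}

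\section{Lattices on Finite Sets of Lines}\label{sec:lines}

Fix an integer $d\ge4$, distinct real numbers $a_1,\dots,a_N$ with $N\ge2$, and $\epsilon\in(0,\frac12]$. In this section a \emph{line} is a line in $\R^2$ whose slope is one of the $a_k$. Distances are measured in the maximum norm, and $P(x,R)\coloneqq x+[-R,R]^2$. There is a constant $\Gamma\ge1$, depending only on the slopes, such that
\begin{equation}\label{eq:crossing}
\text{two non-parallel lines that meet $P(x,R)$ cross in $P(x,\Gamma R)$.}
\end{equation}
Indeed, by translation and scaling we may take $x=0$ and $R=1$. Then the intercepts of both lines are bounded, and hence so is the crossing point.

\begin{definition}\label{def:transversal}
A \emph{transversal} is a set $S$ of $N$ lines, one of each slope. It is \emph{$\rho$-concurrent} if all its lines meet $P(x,\rho)$ for some $x$ with $x_1\le1$. It is \emph{$\epsilon$-scattered} if, whenever two different pairs of its lines cross in the half-plane $\{x_1<\frac32\}$, the two crossing points are at distance at least $\epsilon$.
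\end{definition}

Our aim is a norm that is much larger on concurrent transversals than on scattered ones.

\subsection{Counting Crossings}

Put $\lambda\coloneqq\lceil N^{1-1/d}\rceil$ and define the integer $J\ge1$ by $2^J\le N^{2-4/d}<2^{J+1}$. Then
\begin{equation}\label{eq:parameters}
\lambda\le2N^{1-1/d},\qquad 2^{Jd}\le N^{2d-4}\le\lambda^{2(d-1)}.
\end{equation}
Choose $\sigma>0$ with
\begin{equation}\label{eq:sigma}
1/\sigma\in\N,\qquad\sigma<\epsilon,\qquad(3\Gamma)^{\lambda^2}\sigma\le\tfrac12.
\end{equation}
For $1\le i\le J$ let $\delta_i\coloneqq\sigma^i$ and $U_i\coloneqq\{x:x_1<1+\delta_i\}$. Let $\mathcal Q_i$ be the family of squares $\delta_i(u+[0,1)^2)$, $u\in\Z^2$, that are contained in $U_i$. These squares tile $U_i$. Finally, put $\rho_*\coloneqq\delta_J/(3\Gamma)$.

Now let $\LL$ be any finite set of lines, and let $\LL_k$ consist of those of slope $a_k$. None of the parameters above depends on $\LL$. For $F\in\R^\LL$ and $\LL'\subset\LL$ we write $F(\LL')=\sum_{\ell\in\LL'}F(\ell)$. For $F,G\in\R^\LL$ we define a finitely supported measure on $\R^2$ by
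\[
\nu_{F,G}(E)\coloneqq\sum_{\substack{(\ell,\ell')\in\LL\times\LL\text{ non-parallel}\\ \ell\cap\ell'\subset E}}F(\ell)G(\ell').
\]
Let $\B(F,G)$ be the vector with the coordinates
\begin{equation}\label{eq:B}
F(\LL)G(\LL),\qquad\lambda^2F(\LL_k)G(\LL_k),\qquad2^i\nu_{F,G}(Q),
\end{equation}
where $1\le k\le N$, $1\le i\le J$, and $Q$ runs through the finitely many squares in $\mathcal Q_i$ that contain a crossing point of $\LL$. The map $\B$ is symmetric and bilinear, and its coefficients are non-negative integers. With
\[
\Theta_0(F,G)\coloneqq\bigl(F(\LL)G(\LL)\bigr)^d,\qquad\Theta_i(F,G)\coloneqq\sum_{Q\in\mathcal Q_i}\nu_{F,G}(Q)^d\quad(i\ge1),
\]
we have, for $F,G\ge0$,
\begin{equation}\label{eq:normB}
\norm{\B(F,G)}_d^d=\lambda^{2d}\sum_{k=1}^N\bigl(F(\LL_k)G(\LL_k)\bigr)^d+\sum_{i=0}^J2^{id}\,\Theta_i(F,G).
\end{equation}

Nearly parallel lines stay close to each other over many squares, and for this reason we do not prove a Cauchy--Schwarz inequality at a single scale. Instead we control the mixed term at one scale by the pure terms at the next coarser scale. The geometric weights in \eqref{eq:normB} then absorb the shift, much as in the iteration algorithm of Rubio de Francia. We need an elementary clustering lemma.

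\begin{lemma}\label{lem:cluster}
Let $Z_0\subset\R^2$ be a non-empty set of at most $M$ points and let $\delta>0$. There are $Z\subset Z_0$ and $R\in[\delta,(3\Gamma)^{M-1}\delta]$ such that the squares $P(z,\Gamma R)$, $z\in Z$, are pairwise disjoint, and each $P(z_0,\delta)$ with $z_0\in Z_0$ is contained in some $P(z,R)$ with $z\in Z$.
\end{lemma}

\begin{proof}
Start with $Z=Z_0$ and $R=\delta$. If $P(z,\Gamma R)$ meets $P(z',\Gamma R)$ for two distinct $z,z'\in Z$, then $P(z',R)\subset P(z,3\Gamma R)$. In this case remove $z'$ and replace $R$ by $3\Gamma R$. The process stops after at most $M-1$ steps.
\end{proof}

\begin{lemma}\label{lem:scales}
Let $F,G\ge0$ satisfy $F(\LL),G(\LL)\le1$ and $F(\LL_k),G(\LL_k)\le1/\lambda$ for all $k$. Then, for $2\le i\le J$,
\[
\Theta_i(F,G)\le(4\lambda^{-2})^{d-1}+8^d\bigl(\Theta_{i-1}(F,F)+\Theta_{i-1}(G,G)\bigr).
\]
\end{lemma}

\begin{proof}
Call $Q\in\mathcal Q_i$ \emph{heavy} if $\nu_{F,G}(Q)>4\lambda^{-2}$. The total mass of $\nu_{F,G}$ is at most $1$. Hence the squares that are not heavy contribute at most $(4\lambda^{-2})^{d-1}$ to $\Theta_i(F,G)$, and there are at most $\lambda^2$ heavy squares. We may assume that there is at least one.

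Apply Lemma~\ref{lem:cluster} to the centres of the heavy squares, with $M=\lambda^2$ and $\delta=\delta_i$. Write $P_z=P(z,R)$ and $P_z^*=P(z,\Gamma R)$ for $z\in Z$. Every heavy square lies in some $P_z$, so
\begin{equation}\label{eq:heavy}
\sum_{Q\text{ heavy}}\nu_{F,G}(Q)^d\le\sum_{z\in Z}\nu_{F,G}(P_z)^d.
\end{equation}

Fix $z\in Z$ and let $\LL^z$ be the set of lines in $\LL$ that meet $P_z$. Since $P_z$ contains the heavy square with centre $z$,
\[
4\lambda^{-2}<\nu_{F,G}(P_z)\le F(\LL^z)G(\LL^z).
\]
Suppose that $F(\LL^z)\ge G(\LL^z)$. Then $F(\LL^z)>2/\lambda$. We expand $F(\LL^z)^2$ and separate the non-parallel pairs of lines from the others. By \eqref{eq:crossing},
\begin{align*}
F(\LL^z)^2&\le\nu_{F,F}(P_z^*)+\sum_{k=1}^NF(\LL^z\cap\LL_k)^2\\
&\le\nu_{F,F}(P_z^*)+\lambda^{-1}F(\LL^z)\le\nu_{F,F}(P_z^*)+\tfrac12F(\LL^z)^2.
\end{align*}
Thus $\nu_{F,G}(P_z)\le F(\LL^z)^2\le2\nu_{F,F}(P_z^*)$. The case $G(\LL^z)\ge F(\LL^z)$ is symmetric, and in both cases
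\begin{equation}\label{eq:local}
\nu_{F,G}(P_z)^d\le2^d\bigl(\nu_{F,F}(P_z^*)^d+\nu_{G,G}(P_z^*)^d\bigr).
\end{equation}

By \eqref{eq:sigma} we have $\Gamma R\le\delta_{i-1}/6$ and $\delta_i\le\delta_{i-1}/2$. As $z\in U_i$, the square $P_z^*$ lies in $U_{i-1}$ and is covered by at most four squares of $\mathcal Q_{i-1}$. Since the $P_z^*$ are pairwise disjoint,
\[
\sum_{z\in Z}\nu_{F,F}(P_z^*)^d\le4^{d-1}\sum_{Q\in\mathcal Q_{i-1}}\sum_{z\in Z}\nu_{F,F}(P_z^*\cap Q)^d\le4^{d-1}\Theta_{i-1}(F,F).
\]
The same holds for $G$. Together with \eqref{eq:heavy} and \eqref{eq:local} this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:lines}
The map $\B$ defined by \eqref{eq:B} is $24$-admissible. Moreover, let $S\subset\LL$ be a transversal.
\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{it:concurrent} If $S$ is $\rho_*$-concurrent, then $[u]\ge\frac14N^{2-2/d}\prod_{\ell\in S}u(\ell)^{1/N}$ for all $u\ge0$.
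\item\label{it:scattered} If $S$ is $\epsilon$-scattered, then $[\one_S]\le3N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:normB}, $[F]\ge F(\LL)$ and $[F]\ge\lambda F(\LL_k)$ for $F\ge0$. To prove \eqref{eq:CS} we may assume that $[F]=[G]=1$, and then Lemma~\ref{lem:scales} applies. The first sum in \eqref{eq:normB} is at most $1$ by the Cauchy--Schwarz inequality, and $\Theta_0(F,G),\Theta_1(F,G)\le1$. By the lemma and \eqref{eq:parameters},
\begin{align*}
\sum_{i=2}^J2^{id}\Theta_i(F,G)
&\le2\cdot2^{Jd}(4\lambda^{-2})^{d-1}+16^d\sum_{i=1}^{J-1}2^{id}\bigl(\Theta_i(F,F)+\Theta_i(G,G)\bigr)\\
&\le4^d+2\cdot16^d.
\end{align*}
Altogether $\norm{\B(F,G)}_d^d\le2+2^d+4^d+2\cdot16^d\le24^d$.

\ref{it:concurrent} By \eqref{eq:crossing}, all crossing points of $S$ lie in a square $P(x,\delta_J/3)$ with $x_1\le1$. This square is covered by at most four squares of $\mathcal Q_J$. For one of them, say $Q$, the inequality of arithmetic and geometric means gives
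\[
\nu_{u,u}(Q)\ge\frac14\sum_{\substack{\ell,\ell'\in S\\ \ell\ne\ell'}}u(\ell)u(\ell')\ge\frac{N(N-1)}4\prod_{\ell\in S}u(\ell)^{2/N}.
\]
Now use $[u]^2\ge2^J\nu_{u,u}(Q)$, $2^J\ge\frac12N^{2-4/d}$ and $N-1\ge N/2$.

\ref{it:scattered} Let $F=\one_S$ and $i\ge1$. A square $Q\in\mathcal Q_i$ lies in $\{x_1<\frac32\}$ and has diameter less than $\epsilon$. So at most one pair of lines of $S$ crosses in $Q$, and $\nu_{F,F}(Q)\le2$. As the total mass of $\nu_{F,F}$ is at most $N^2$, we get $\Theta_i(F,F)\le2^{d-1}N^2$. By \eqref{eq:normB} and \eqref{eq:parameters},
\[
[\one_S]^{2d}\le\lambda^{2d}N+N^{2d}+2^{Jd}\,2^dN^2\le(4^d+1+2^d)N^{2d}\le(3N)^{2d}.\qedhere
\]
\end{proof}

\subsection{The Lattice \texorpdfstring{$X$}{X}}

Let $r,q,\tau$ be as in Theorem~\ref{thm:main}. Put $\theta=\frac1r-\frac1q$ and $t=q(1-\theta)$. Choose $s>1$ and an integer $d\ge4$ with
\begin{equation}\label{eq:choice}
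\frac\theta s\Bigl(1-\frac2d\Bigr)\ge\tau.
\end{equation}
Up to relabelling of the finite sets $I$ and $\mathcal A$, there are only countably many $24$-admissible maps with integer coefficients. We define
\begin{equation}\label{eq:X}
X\coloneqq\Bigl(\bigoplus_\B X_\B\Bigr)_{\ell^2},\qquad X_\B\coloneqq\bigl(Y_\B^{(s)}\bigr)^\theta\bigl(\ell^t\bigr)^{1-\theta},
\end{equation}
where the sum runs over all these maps. From now on $X$ always denotes this lattice. It depends only on $r$, $q$, $s$ and $d$.

\begin{theorem}\label{thm:lattice}
The sequence lattice $X$ is UMD, $r$-convex and $q$-concave. Let $a_1,\dots,a_N$ and $\epsilon$ be as above. Then there is $\rho_*>0$ with the following property. Every finite set $\LL$ of lines can be identified with a set of coordinates of $X$ in such a way that, for some $\Lambda>0$ and all transversals $S\subset\LL$,
\begin{align}
\norm{\one_S}_X&\ge\tfrac1{288}N^\tau\Lambda&&\text{if $S$ is $\rho_*$-concurrent},\label{eq:large}\\
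\norm{\one_S}_X&\le\Lambda&&\text{if $S$ is $\epsilon$-scattered}.\label{eq:small}
\end{align}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:umd} and \eqref{eq:interpolation}, the constants $\beta_{2,X_\B}$ are bounded independently of $\B$. So $X$ is UMD. Each $X_\B$ is $r$-convex and $q$-concave by Lemma~\ref{lem:calderon}. Since $r\le2\le q$, Minkowski's inequality passes these properties on to $X$.

Given $\LL$, let $\B$ be the map \eqref{eq:B}. By Proposition~\ref{prop:lines}, $X_\B$ is one of the summands of $X$. Put $\Lambda=(72N)^{\theta/s}N^{(1-\theta)/t}$. If $S$ is $\epsilon$-scattered, then $\norm{\one_S}_{Y_\B}\le72N$ by \eqref{eq:equivalent} and Proposition~\ref{prop:lines}\ref{it:scattered}. The factorization $\one_S=\one_S^\theta\one_S^{1-\theta}$ gives \eqref{eq:small}.

Let $S$ be $\rho_*$-concurrent and suppose that $\one_S\le u^\theta v^{1-\theta}$. Denote by $\bar u$ and $\bar v$ the geometric means of $u$ and $v$ over $S$. Then $\bar u^\theta\bar v^{1-\theta}\ge1$. Proposition~\ref{prop:lines}\ref{it:concurrent}, applied to $u^s$, and the inequality of arithmetic and geometric means give
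\[
\norm{u}_{Y_\B^{(s)}}\ge\bigl(\tfrac14N^{2-2/d}\bigr)^{1/s}\bar u,\qquad\norm{v}_t\ge N^{1/t}\bar v.
\]
Consequently,
\[
\norm{\one_S}_X\ge\bigl(\tfrac14N^{2-2/d}\bigr)^{\theta/s}N^{(1-\theta)/t}=\bigl(\tfrac1{288}N^{1-2/d}\bigr)^{\theta/s}\Lambda,
\]
and \eqref{eq:large} follows from \eqref{eq:choice}.
\end{proof}

\section{Directional Operators and Fourier Multipliers}\label{sec:directional}

\subsection{Maximal Functions and Hilbert Transforms}

We use the following notation here and in Section~\ref{sec:curves}. Given slopes $a_1,\dots,a_N$, a number $\rho>0$ and a point $x\in\R^2$, let
\begin{equation}\label{eq:bush}
\ell_k(x)\coloneqq\bigl\{y\in\R^2:y_2-a_ky_1=\rho\lfloor(x_2-a_kx_1)/\rho\rfloor\bigr\},
\end{equation}
and let $S(x)\coloneqq\{\ell_1(x),\dots,\ell_N(x)\}$. The line $\ell_k(x)$ meets $P(x,\rho)$. As a function of $x$ it is constant on parallel strips of slope $a_k$, and it takes finitely many values on bounded sets. The transversal $S(x)$ is $\rho$-concurrent whenever $x_1\le1$.

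All lower bounds in this section come from one test function.

\begin{lemma}\label{lem:test}
Let $n\ge2$, $N\ge2$ and $p\in(1,\infty)$, and let $v_1,\dots,v_N\in\R^n\setminus\{0\}$ be pairwise non-parallel. There are non-negative $f_1,\dots,f_N\in\mathcal D(\R^n;X)$, living on pairwise disjoint sets of coordinates, and a measurable set $E\subset\R^n$ such that $f=\sum_kf_k$ is non-zero, vanishes on $E$, and satisfies
\[
\Bignorm{\sum_{k=1}^NT_kf_k}_{L^p(E;X)}\ge cN^\tau\norm{f}_{L^p(\R^n;X)}
\]
both for $T_k=H_{v_k}$ and for $T_k=M_{v_k}$. Here $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
The assertion is invariant under linear changes of variables. It is also invariant under multiplying each $v_k$ by a non-zero scalar, which at most changes the sign of $H_{v_k}f_k$. Choose a first coordinate function that vanishes on no $v_k$, and normalize it to be $1$ on each $v_k$. Then choose a second one that separates the $v_k$, and multiply it by a small constant. In this way we may assume that
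\[
v_k=(1,a_k,w_k)\in\R\times\R\times\R^{n-2}
\]
with distinct $a_k\in[-\frac14,\frac14]$. If $n=2$, the last factor is to be omitted in what follows.

Take $\rho_*$ from Theorem~\ref{thm:lattice} with $\epsilon=\frac12$, and choose $\rho\le\rho_*$ with $\Gamma\rho\le\frac14$. Let $\LL$ consist of the lines $\ell_k(x)$ with $x\in[-3,3]^2$, regarded as coordinates of $X$. Put
\[
A=(2,3)\times(-1,2)\times(-L,L)^{n-2},\qquad E=(0,1)^2\times(-L+3w,L-3w)^{n-2},
\]
where $w=\max_k\norm{w_k}_\infty$ and $L$ is so large that $|E|\ge|A|/6$. Write $\bar x=(x_1,x_2)$ for $x\in\R^n$, and define
\[
g_k(y)\coloneqq\one_A(y)\,e_{\ell_k(\bar y)},\qquad g\coloneqq\sum_kg_k.
\]
For $y\in A$ we have $g(y)=\one_{S(\bar y)}$. By \eqref{eq:crossing}, all crossing points of $S(\bar y)$ lie in $\{x_1\ge\frac74\}$. Hence $S(\bar y)$ is $\epsilon$-scattered, and \eqref{eq:small} gives
\begin{equation}\label{eq:input}
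\norm{g}_{L^p(\R^n;X)}\le\Lambda|A|^{1/p}.
\end{equation}

Let $x\in E$. Then $x+tv_k\in A$ if and only if $2-x_1<t<3-x_1$, and for these $t$ we have $g_k(x+tv_k)=e_{\ell_k(\bar x)}$. Therefore
\[
|H_{v_k}g_k(x)|=\frac1\pi\log\Bigl(\frac{3-x_1}{2-x_1}\Bigr)e_{\ell_k(\bar x)}\ge\frac18\,e_{\ell_k(\bar x)},\qquad M_{v_k}g_k(x)\ge\frac16\,e_{\ell_k(\bar x)}.
\]
In both cases $|\sum_kT_kg_k(x)|\ge\frac18\one_{S(\bar x)}$. Since $S(\bar x)$ is $\rho_*$-concurrent, \eqref{eq:large} and \eqref{eq:input} yield
\[
\Bignorm{\sum_kT_kg_k}_{L^p(E;X)}\ge\frac{N^\tau\Lambda|E|^{1/p}}{8\cdot288}\ge\frac{N^\tau}{6\cdot8\cdot288}\,\Lambda|A|^{1/p}.
\]

It remains to make the functions smooth. Each coordinate of $g_k$ agrees, off the boundary of a strip, with the indicator function of an open subset of $A$. Approximate this indicator function by an increasing sequence of non-negative functions in $C_c^\infty$. The approximants still satisfy \eqref{eq:input}. For $x\in E$ the integrals above involve only one sign of $t$, so monotone convergence applies at almost every $x\in E$. Sufficiently good approximants $f_k$ thus satisfy the last estimate with half the constant.
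\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice $X$ has the stated geometric properties by Theorem~\ref{thm:lattice}. Let $V=\{v_1,\dots,v_N\}$ and take $f_1,\dots,f_N$ from Lemma~\ref{lem:test}. Since they live on disjoint sets of coordinates, $M_Vf\ge\sum_kM_{v_k}f_k$. For the same reason, for every choice of signs,
\[
\Bigl|\sum_k\epsilon_kf_k\Bigr|=f,\qquad\Bigl|\sum_k\epsilon_kH_{v_k}f_k\Bigr|=\Bigl|\sum_kH_{v_k}f_k\Bigr|.
\]
Both lower bounds now follow from the lemma.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $n\ge2$ and $p\in(1,\infty)$. For a set of directions $V\subset\R^n$ the following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $M_V$ is bounded on $L^p(\R^n;Y)$ for every UMD sequence lattice $Y$.
\item $\{H_v:v\in V\}$ is $\mathcal R$-bounded on $L^p(\R^n;Y)$ for every UMD space $Y$.
\item $V$ is finite.
\end{enumerate}
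\end{corollary}

\begin{proof}
If $V$ is infinite, Theorem~\ref{thm:main} applied to its finite subsets shows that (i) and (ii) fail for $Y=X$. For a single direction, $H_v$ and $M_v$ are bounded by Fubini's theorem and the one-dimensional results of Burkholder~\cite{Bur83} and Bourgain~\cite{Bou84}, respectively. The triangle inequality extends this to finite $V$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $Y$ be any UMD space of type $r$ and cotype $q$, and let $r\le p\le q$. Then $L^p(\R^n;Y)$ has type $r$ and cotype $q$. Group the terms of a random sum according to the direction that acts on them. Type $r$, H\"older's inequality and cotype $q$ then give
\[
\mathcal R\{H_v:v\in V\}\lesssim_{p,Y}N^{\frac1r-\frac1q}
\]
for every set $V$ of $N$ directions. So, for every such $V$, Theorem~\ref{thm:main} comes within an arbitrarily small power of $N$ of this trivial bound.
\end{remark}

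\subsection{Multipliers with Jumps}

\begin{definition}
Let $m\in L^\infty(\R^n)$, $v\in\R^n\setminus\{0\}$ and $\kappa>0$. We say that $m$ has a \emph{jump of size at least $\kappa$ in the direction $v$} if there are $\xi_0\in\R^n$ and $\alpha,\beta\in\C$ with $|\alpha-\beta|\ge\kappa$ such that
\[
m(\xi_0+\xi/R)\longrightarrow\alpha\one_{\{\xi\cdot v>0\}}+\beta\one_{\{\xi\cdot v<0\}}\quad\text{in }L^1_{\mathrm{loc}}(\R^n)\text{ as }R\to\infty.
\]
\end{definition}

The passage from a multiplier to directional Hilbert transforms is Y.~Meyer's lemma, as presented in~\cite{Fef71}. In our situation it needs no randomization, because different coordinates can be modulated independently.

\begin{theorem}\label{thm:jumps}
Let $p\in(1,\infty)$. If $m\in L^\infty(\R^n)$ has jumps of size at least $\kappa$ in $N\ge2$ pairwise non-parallel directions, then $\norm{T_m}_{L^p(\R^n;X)}\ge\frac c2\kappa N^\tau$.
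\end{theorem}

\begin{proof}
Let $v_k,\xi_k,\alpha_k,\beta_k$ be the data of the jumps, and take $f_k$, $f$ and $E$ from Lemma~\ref{lem:test}. Put $f^R(x)=\sum_ke^{2\pi iR\xi_k\cdot x}f_k(x)$. Then $|f^R|=f$ and
\[
\bigl|T_{m(\cdot/R)}f^R\bigr|=\sum_k\bigl|T_{m(\xi_k+\cdot/R)}f_k\bigr|.
\]
By dilation invariance, the norm of this function in $L^p(\R^n;X)$ is at most $\norm{T_m}_{L^p(\R^n;X)}\norm{f}_{L^p(\R^n;X)}$. Since $\widehat{f_k}$ is integrable, we have the uniform convergence
\[
T_{m(\xi_k+\cdot/R)}f_k\longrightarrow\frac{\alpha_k+\beta_k}2f_k+i\,\frac{\alpha_k-\beta_k}2H_{v_k}f_k\qquad(R\to\infty).
\]
The first term vanishes on $E$. Fatou's lemma therefore gives
\[
\frac\kappa2\,\Bignorm{\sum_kH_{v_k}f_k}_{L^p(E;X)}\le\norm{T_m}_{L^p(\R^n;X)}\norm{f}_{L^p(\R^n;X)},
\]
and the claim follows from Lemma~\ref{lem:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Up to a modulation, the multiplier operator of a half-space is $\frac12(\mathrm{Id}+iH_v)$ for some $v$. Taking products, we see that (iii) implies (i). Clearly (i) implies (ii).

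Assume (ii). Call a supporting half-space of $D$ \emph{tangent} if it is the only supporting half-space at some boundary point $\xi_0$, and let $v$ be its outer normal. The convex sets $R(D-\xi_0)$ increase with $R$, and the closure of their union is $\{\xi\cdot v\le0\}$. Thus $\one_D$ has a jump of size $1$ in the direction $v$. At most two tangent half-spaces have normals parallel to a given vector. By Theorem~\ref{thm:jumps}, $D$ therefore has only finitely many tangent half-spaces. A closed convex set with non-empty interior is the intersection of its tangent half-spaces \cite[Theorem~18.8]{Roc70}, so $D$ is a polyhedron.
\end{proof}

\begin{remark}
The proof shows that every convex polygon $D\subset\R^2$ with $N$ sides satisfies $\norm{T_{\one_D}}_{L^p(\R^2;X)}\gtrsim N^\tau$. A triangulation gives the upper bound $O(N)$ in every UMD space. As $\tau<1$ is arbitrary, the exponent $1$ cannot be lowered for any sequence of polygons.
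\end{remark}

\begin{corollary}\label{cor:sectors}
Let $W_j=\{\xi\in\R^2:2^j\xi_1\le\xi_2<2^{j+1}\xi_1\}$ and $p\in(1,\infty)$. Then
\[
\Bignorm{\sum_{j=1}^N(-1)^jT_{\one_{W_j}}}_{L^p(\R^2;X)}\ge\frac c2N^\tau.
\]
In particular, the projections onto these sectors are not unconditional on $L^p(\R^2;X)$.
\end{corollary}

\begin{proof}
The symbol has a jump of size at least $1$ across each of the $N+1$ bounding rays.
\end{proof}

By contrast, the decomposition into products of dyadic intervals is unconditional on $L^p(\R^n;X)$ by~\cite{Zim89}. Indeed, as a lattice of finite cotype, $X$ has Pisier's property~$(\alpha)$ \cite[Section~7.5]{HNVW17}.

\section{An Application: Operators Along Convex Curves}\label{sec:curves}

So far we have used transversals whose crossing points lie to the right of the line $x_1=\frac32$. We now use transversals whose crossing points are far from each other. They are provided by the supporting lines of a convex curve.

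\begin{theorem}\label{thm:curves}
Let $\gamma\colon\R\to\R$ be convex with $\gamma(0)=0$, and let $\mu>1$ and $N\ge2$. Suppose that there are $t_k>0$, $b_k>0$ and distinct $a_k\in\R$ such that
\[
\gamma(t)=a_kt-b_k\qquad\text{for }t\in[t_k,\mu t_k],\quad k=1,\dots,N.
\]
Then, for $p\in(1,\infty)$, both $H_\gamma$ and $M_\gamma$ have norm at least $\frac1{864}(1-\frac1\mu)N^\tau$ on $L^p(\R^2;X)$.
\end{theorem}

\begin{proof}
The convex function $\phi_k(t)=\gamma(t)-a_kt+b_k$ is non-negative, vanishes on $[t_k,\mu t_k]$ and equals $b_k$ at $0$. Hence
\begin{equation}\label{eq:phi}
\phi_k(t)\ge b_k\qquad\text{for }t\le0.
\end{equation}
No three of the supporting lines $\ell_k^0=\{x_2=a_kx_1-b_k\}$ pass through one point. Otherwise the one with the middle slope would lie strictly below the maximum of the other two away from that point, and it could not agree with the graph of $\gamma$ on an interval. So we can choose $\epsilon\in(0,\frac12]$ such that the crossing points of different pairs of these lines are at distance at least $3\epsilon$. Take $\rho_*$ from Theorem~\ref{thm:lattice}, and choose $\rho\le\rho_*$ with $\Gamma\rho\le\epsilon$ and $\rho<\min_kb_k$. We use the notation \eqref{eq:bush}.

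Let $A=(-L,L)^2$, and let $E$ be the set of all $x\in A$ such that $x_1\le1$ and $x-(t,\gamma(t))\in A$ for all $t\in\bigcup_k[t_k,\mu t_k]$. For large $L$ we have $|E|\ge|A|/3$. Let $\LL$ consist of the lines $\ell_k(y)$ and $\ell_k(y-(0,b_k))$ with $y\in A$, regarded as coordinates of $X$. Define
\[
g(y)\coloneqq\one_A(y)\sum_{k=1}^Ne_{\ell_k(y-(0,b_k))}.
\]
The line $\ell_k(y-(0,b_k))$ is a vertical translate of $y+\ell_k^0$ by less than $\rho$. By \eqref{eq:crossing}, these translations move each crossing point by at most $\Gamma\rho\le\epsilon$. Thus $g(y)$ is the indicator function of an $\epsilon$-scattered transversal for $y\in A$, and \eqref{eq:small} gives $\norm{g}_{L^p(\R^2;X)}\le\Lambda|A|^{1/p}$.

Fix $x\in E$ and $k$, and let $g_\ell$ be the coordinate of $g$ that belongs to $\ell=\ell_k(x)$. For $y=x-(t,\gamma(t))$ we have
\[
(y_2-b_k)-a_ky_1=x_2-a_kx_1-\phi_k(t).
\]
Therefore $g_\ell(y)=1$ for $t\in[t_k,\mu t_k]$, while $g_\ell(y)=0$ whenever $\phi_k(t)\ge\rho$. By \eqref{eq:phi} and continuity, the latter holds for all $t\le0$ and for all small $t>0$. There is thus no cancellation, and
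\[
H_\gamma g_\ell(x)\ge\log\mu\ge1-\frac1\mu,\qquad M_\gamma g_\ell(x)\ge1-\frac1\mu.
\]
The transversal $S(x)$ is $\rho_*$-concurrent, so by \eqref{eq:large} a vector that is at least $1-\frac1\mu$ in modulus on $S(x)$ has norm at least $\frac1{288}(1-\frac1\mu)N^\tau\Lambda$.

Finally, we approximate the coordinates of $g$ from below by smooth functions, as in the proof of Lemma~\ref{lem:test}. The integrands above are non-negative, so monotone convergence and Fatou's lemma apply. For $T\in\{H_\gamma,M_\gamma\}$ we obtain
\[
\norm{T}_{L^p(\R^2;X)}\,\Lambda|A|^{1/p}\ge\frac1{288}\Bigl(1-\frac1\mu\Bigr)N^\tau\Lambda|E|^{1/p},
\]
and the theorem follows from $|E|\ge|A|/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve-intro}]
Let $\psi$ be smooth and non-decreasing on $[1,2]$, with $\psi=1$ on $[1,\frac32]$ and $\psi=2$ near $2$. Let $\gamma$ be the even function with $\gamma(0)=0$ and
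\[
\gamma'(t)=2^j\psi(2^{-j}t)\qquad\text{for }2^j\le t<2^{j+1},\ j\in\Z.
\]
Then $\gamma$ is convex, belongs to $C^1(\R)\cap C^\infty(\R\setminus\{0\})$, and satisfies $\gamma'(0)=0$, $\gamma'(2t)=2\gamma'(t)$ and $\gamma(2t)=4\gamma(t)$.

The theorem of Carlsson, Christ, C\'ordoba, Duoandikoetxea, Rubio de Francia, Vance, Wainger and Weinberg~\cite{CCC86} applies to even convex curves with $\gamma(0)=\gamma'(0)=0$ such that $\gamma'(Ct)\ge2\gamma'(t)$ for some $C>1$ and all $t>0$. It states that $H_\gamma$ and $M_\gamma$ are then bounded on $L^p(\R^2)$ for all $p\in(1,\infty)$. Our curve satisfies this condition with $C=2$.

On the other hand, $\gamma(t)=2^jt-b_j$ on $[2^j,\frac32\cdot2^j]$, where $b_j=4^j-\gamma(2^j)$. We have $b_j>0$ because $\gamma'\le2^j$ on $[0,2^j]$, with strict inequality near $0$. So Theorem~\ref{thm:curves} applies with $\mu=\frac32$ and every $N$, and both operators are unbounded on $L^p(\R^2;X)$.
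\end{proof}

\end{document}
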